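\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Var}{\mathbf{V}\mathrm{ar}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\renewcommand{\epsilon}{\varepsilon}

\title{A phase transition in the genealogy of the branching random walk with selection at critical rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
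We study the family tree of a branching random walk with bounded displacements in which only the $\phi(n)$ rightmost individuals of generation $n$ are kept. For the critical rate $\phi(n)=\floor{\exp(an^{1/3})}$ introduced by Mallein, we prove that the genealogy has a phase transition at $a_c=(3\pi^2\sigma^2)^{1/3}$. The tree has a single infinite line of descent if $a\le a_c$, and uncountably many if $a>a_c$. We locate the most recent common ancestor of the population in the first case, and compute the growth rate of the number of surviving lines in the second. The transition follows from a necessary and sufficient condition for fixation, valid for a general class of growth rates.
\end{abstract}

\section{Introduction}

Let $\Xi$ be a point process on $\R$. Starting from one ancestor at the origin, let each individual be replaced in the next generation by children whose displacements form an independent copy of $\Xi$. This defines a branching random walk $(\T,V)$. Here $\T$ is the family tree, and an individual $u$ has position $V(u)$, generation $|u|$ and ancestor $u_k$ in generation $k$. We assume throughout that, for some $R\ge 1$,
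\begin{equation}\label{eqn:reproduction}
\#\Xi\ge 2 \text{ and } \Xi\subset[-R,R] \text{ a.s.},\qquad \E\big[(\#\Xi)^2\big]<\infty ,
\end{equation}
and we use the usual normalisation, known as the boundary case:
\begin{equation}\label{eqn:boundary}
\E\Big[\sum_{x\in\Xi}e^x\Big]=1,\qquad \E\Big[\sum_{x\in\Xi}xe^x\Big]=0 .
\end{equation}
We set $\sigma^2=\E[\sum_{x\in\Xi}x^2e^x]$ and $\chi=\pi^2\sigma^2/2$.

Given positive integers $\phi(n)$, define a subtree $\T^\phi$ as follows. It contains the root, and its generation $\T^\phi_n$ consists of the $\phi(n)$ rightmost children of the members of $\T^\phi_{n-1}$, or of all of them if there are fewer. Ties are broken uniformly at random. The members of $\T^\phi$ are called \emph{selected}. We write $m_n$ and $M_n$ for the smallest and largest positions in $\T^\phi_n$.

For $\phi\equiv N$ this is the model of Brunet and Derrida \cite{BrD97}, whose speed was shown by B\'erard and Gou\'er\'e \cite{BeG10} to be $-(\chi+o(1))/(\log N)^2$. One of its purposes is to describe the effect of selection on ancestry. Brunet, Derrida, Mueller and Munier \cite{BDMM06,BDMM07} predicted that lineages merge on the time scale $(\log N)^3$, according to the Bolthausen--Sznitman coalescent. Berestycki, Berestycki and Schweinsberg \cite{BBS13} proved this for branching Brownian motion with an absorbing line in place of selection. For branching Brownian motion with selection, Maillard \cite{Mai16} described the fluctuations of the front on that time scale. Berestycki and Zhao \cite{BeZ18} proved a lower bound of order $(\log N)^3$ on the genealogical time, under a condition on the initial configuration. Heavy-tailed displacements lead to a different genealogy \cite{PRT22}.

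Growing populations were introduced by Mallein \cite{Mal17}. He singled out the rate $\phi(n)=\floor{\exp(an^{1/3})}$, for which $(\log\phi(n))^3$ is comparable to the age of the population. Under assumptions weaker than \eqref{eqn:reproduction}, he proved \cite[Theorem 1.1]{Mal17} that almost surely
\begin{equation}\label{eqn:mallein}
\frac{M_n}{n^{1/3}}\to-\frac{3\chi}{a^2}\quad\text{and}\quad \frac{m_n}{n^{1/3}}\to-\Psi(a),\qquad\text{where } \Psi(a)=a+\frac{3\chi}{a^2}.
\end{equation}
The function $\Psi$ decreases on $(0,a_c]$ and increases on $[a_c,\infty)$, with
\[
a_c=(3\pi^2\sigma^2)^{1/3}.
\]
So each $a\neq a_c$ has a conjugate $\bar a\ne a$ with $\Psi(\bar a)=\Psi(a)$. Mallein closes his article by noting that the processes with parameters $a$ and $\bar a$ correspond to the same killing barrier.

We show that these two processes have different genealogies. A \emph{ray} is an infinite line of descent. Let $A_n$ be the generation of the most recent common ancestor of $\T^\phi_n$, and let $\Pi_n$ be the number of individuals of generation $n$ that lie on a ray of $\T^\phi$. By K\"onig's lemma $\T^\phi$ has at least one ray, and it has exactly one if and only if $A_n\to\infty$. In that case we say that \emph{fixation} occurs: every neutral mutation is eventually either lost or carried by the whole population.

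\begin{theorem}\label{thm:main}
Assume \eqref{eqn:reproduction} and \eqref{eqn:boundary}, and let $\phi(n)=\floor{\exp(an^{1/3})}$.
\begin{enumerate}
\item[(i)] If $a<a_c$, then $\T^\phi$ has a.s.\ exactly one ray, and $\dfrac{\log A_n}{\log n}\to1-\Big(\dfrac a{a_c}\Big)^3$ in probability.
\item[(ii)] If $a=a_c$, then $\T^\phi$ has a.s.\ exactly one ray, and $\dfrac{\log A_n}{\log\log n}\to3$ in probability.
\item[(iii)] If $a>a_c$, then a.s.\ $\T^\phi$ has uncountably many rays, and $\dfrac{\log \Pi_n}{n^{1/3}}\to a-\bar a$.
\end{enumerate}
\end{theorem}

This transition is an instance of a general criterion. We consider $\phi(n)=\floor{e^{L_n}}$, where $(L_n)_{n\ge1}$ is any positive sequence such that, for some $\Gamma<\infty$,
\begin{equation}\label{eqn:growth}
L_n\to\infty\qquad\text{and}\qquad 0\le L_{n+1}^3-L_n^3\le\Gamma .
\end{equation}

\begin{theorem}\label{thm:test}
Assume \eqref{eqn:reproduction}, \eqref{eqn:boundary} and \eqref{eqn:growth}. If
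\begin{equation}\label{eqn:test}
\sum_{n\ge1}\frac1{L_n^4}\exp\Big(\pi^2\sigma^2\sum_{k=1}^{n-1}\frac1{L_k^3}\Big)=\infty ,
\end{equation}
then $\T^\phi$ has a.s.\ exactly one ray. Otherwise it has a.s.\ uncountably many. In both cases there is a.s.\ a ray $(\xi_n)$ such that, for every $n$, the proportion of $\T^\phi_k$ descending from $\xi_n$ tends to $1$ as $k\to\infty$.
\end{theorem}

For example, if $L_n^3=a_c^3\,n(1+\gamma/\log n)$ for large $n$, then fixation occurs if and only if $\gamma\le3$. Rates with $\log\phi(n)\gg n^{1/3}$ never give fixation, see Remark \ref{rem:fast}.

In the neutral Wright--Fisher model the criterion for fixation is $\sum 1/\phi(n)=\infty$. It is the same whether one asks that minority types disappear or that their proportion tends to zero \cite{Don86}. The coalescence rate predicted in \cite{BDMM07} would suggest the criterion $\sum L_n^{-3}=\infty$ under selection. That series always diverges under \eqref{eqn:growth}, and one family does take over in proportion. Theorem \ref{thm:test} shows that the extinction of the other families requires more.

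The series \eqref{eqn:test} has a simple heuristic explanation. A family that lags by $x$ behind the front has about $e^{L-x}$ members, so it moves at speed $-\chi/(L-x)^2$. Its lag should therefore obey
\begin{equation}\label{eqn:heuristic}
x'=\frac{\chi}{(L-x)^2}-\frac\chi{L^2}\approx\frac{2\chi x}{L^3}+\frac{3\chi x^2}{L^4}.
\end{equation}
All positive solutions of this Riccati equation blow up exactly when \eqref{eqn:test} holds.

There are two difficulties in proving fixation. First, the lags that the process creates are only of order $1$. We must therefore bound $m_k$ from below up to $O(1)$ over $L^3$ generations, whereas \eqref{eqn:mallein} has an error $o(L)$. Second, we must show that such lags do appear, with no prior information on the shape of the population. This is done in Lemma \ref{lem:breakout}.

Several ingredients come from earlier work. The monotone coupling with a killed process is that of \cite{BeG10,Mal17}. The width $\log N+3\log\log N$ and the role of individuals far ahead of the others were identified in \cite{BDMM06} and exploited in \cite{BBS13,Mai16}. Sine weights in a strip are used in these last two papers and, for moving strips, in \cite{HaR12}. The differential equation for the width of a strip above a barrier $-bn^{1/3}$ is due to Jaffuel \cite{Jaf12}, who found the critical value $b=\Psi(a_c)$ for survival. Given \eqref{eqn:mallein}, our proof of the growth rate in Theorem \ref{thm:main}(iii) is close in spirit to his work.

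The letters $c,C$ denote positive constants that depend only on the law of $\Xi$ and on $\Gamma$, and whose values vary. Further dependence is shown by a subscript. When $T=\infty$, ``for all $k\le T$'' refers to finite $k$.

Section \ref{sec:lemmas} collects estimates on random walks and martingales. Section \ref{sec:killing} deals with branching random walks killed outside a slowly moving strip. Section \ref{sec:selection} applies these results to the process with selection and ends with the proofs of the two theorems.

\section{Preliminary lemmas}\label{sec:lemmas}

\subsection{The many-to-one lemma and random walk estimates}

Let $\calF_k$ be generated by the first $k$ generations of $(\T,V)$ and by the tie-breaking up to generation $k$. We write $\P_x$ for a process started from $x$. The many-to-one lemma (see \cite[Section 2.1]{Mal17}) states that, for $F\geq 0$,
\[
\E_x\Big[\sum_{|u|=k}F(V(u_1),\dots,V(u_k))\Big]=\E_x\big[e^{x-S_k}F(S_1,\dots,S_k)\big],
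\]
where $S$ is a random walk whose step $X$ is centred, has variance $\sigma^2$ and satisfies $|X|\le R$.

Write $\underline S_s=\min_{j\le s}S_j$. For $x,z\ge0$ and $s\ge1$,
\begin{gather}
\P_x(\underline S_s\ge0)\le \frac{C(1+x)}{\sqrt s},\qquad \sup_{y\in\R}\P(S_s\in[y,y+1])\le \frac C{\sqrt s},\label{eqn:rw1}\\
\P_x(\underline S_s\ge0,\ S_s\in[z,z+1])\le C(1+x)(1+z)s^{-3/2}.\label{eqn:rw2}
\end{gather}
Moreover there is $h>0$ such that, for $s$ large and $z\in[\sqrt s,2\sqrt s]$,
\begin{equation}\label{eqn:rw3}
\P(\underline S_s\ge0,\ S_s\in[z-h,z])\ge c/s .
\end{equation}
These bounds can be found in \cite[Appendix A]{AiS10}, the last being a consequence of \cite{Car05}. They hold for lattice and non-lattice walks. They apply to $-S$ as well, and so does the next lemma. We set $p_s(y)=\E_y[e^{-S_s};\underline S_s\ge0]$, which vanishes for $y<0$.

\begin{lemma}\label{lem:rw}
\begin{enumerate}
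\item[(i)] For $y\ge0$, $\sum_{s\ge0}\E_y[e^{-S_s/3};\underline S_s\ge0]\le C$.
\item[(ii)] For $y\ge0$ and $s\ge0$, $p_s(y)\le C(1+y)(1+s)^{-3/2}$ and $p_s(y)\le C(1+y)^{-2}$.
\item[(iii)] Let $\eta\in(0,1/4)$. For $w$ large, $y\in[\eta w,(1-\eta)w]$ and $t\in[w^2/2,4w^2]$,
\[
\E_y\big[e^{-S_t};\ S_j\in[0,w]\text{ for all }j\le t\big]\ge c_\eta w^{-2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eqn:rw1}, a walk started in $[0,z]$ becomes negative within $C(1+z)^2$ steps with probability at least $1/2$. Hence, from any starting point, the mean time spent in $[0,z]$ before becoming negative is at most $C(1+z)^2$. We sum over $z$ with weights $e^{-z/3}$.

(ii) The first bound follows from \eqref{eqn:rw2}. For the second, let $J$ be a unit interval at a large distance $z$ from the origin. Then $\P(S_t\in J)\le C/z$ for all $t$. Indeed, one of the two halves of the walk must have an increment of size at least $z/2$, which has probability at most $C\sqrt t/z$. The other half contributes a factor $C/\sqrt t$ by \eqref{eqn:rw1}.

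Now let $y$ be large and $0\le i\le y/4$. On $\{S_0=y,\ \underline S_s\ge0,\ S_s\in[i,i+1]\}$, the reversed walk $(S_{s-j}-S_s)_j$ passes $y/2$ before going below $-i-1$. By optional stopping this has probability at most $C(1+i)/y$. At time $s$ it must then lie in a given unit interval at distance at least $y/5$ from the point of passage. So the event has probability at most $C(1+i)/y^2$. We sum over $i$ with weights $e^{-i}$. The event $S_s>y/4$ contributes at most $e^{-y/4}$.

(iii) Let $s=\floor{\epsilon^2w^2}$ and $x\in[\sqrt s,2\sqrt s]$. Time reversal and \eqref{eqn:rw3} give $p_s(x)\ge c/s$. By (ii) and the strong Markov property, paths that exceed $w$ contribute at most $C/w^2$ to $p_s(x)$. We fix $\epsilon$ so small that the other paths contribute at least $w^{-2}$. By Donsker's theorem, with probability at least $c_\eta$ the walk from $y$ stays in $[0,w]$ until time $t-s$ and is then in $[\sqrt s,2\sqrt s]$.
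\end{proof}

\subsection{Two martingales}

All our variance bounds rest on the following observation. Suppose that each individual $u$ of a possibly killed branching random walk carries a variable $\zeta_u$, determined by $\calF_{|u|}$ and by the offspring $\Xi_u$ of $u$. Suppose that $|\zeta_u|\le b_u\,\#\Xi_u$, where $b_u$ is $\calF_{|u|}$-measurable. By independence and the orthogonality of martingale increments,
\begin{equation}\label{eqn:variance}
\E\Big[\Big(\sum_{n\le|u|<k}\big(\zeta_u-\E[\zeta_u\mid\calF_{|u|}]\big)\Big)^2\,\Big|\,\calF_n\Big]\le C\,\E\Big[\sum_{n\le|u|<k}b_u^2\,\Big|\,\calF_n\Big].
\end{equation}

Start a branching random walk at time $n$ from a finite configuration in $(-\infty,H]$, and \emph{freeze} each individual born above $H$, so that it stays in place and has no children. Summing over generation $k$ and the individuals frozen earlier, set
\[
U^H_k=\sum_u e^{V(u)-H},\qquad Y^H_k=\sum_u(R+1+H-V(u))\,e^{V(u)-H}.
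\]

\begin{lemma}\label{lem:frozen}
The processes $U^H$ and $Y^H$ are non-negative martingales, to each of which a frozen individual contributes at least $1$. Moreover $\Var(U^H_k)+\Var(Y^H_k)\le CU^H_n$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eqn:boundary}, since frozen individuals lie in $(H,H+R]$. For the second, apply \eqref{eqn:variance} with $b_u=Ce^{-2(H-V(u))/3}$, then the many-to-one lemma and Lemma \ref{lem:rw}(i).
\end{proof}

\subsection{Random walk in a slowly moving strip}

Fix $\kappa=2\chi+\Gamma+2$. A \emph{strip} on the time interval $[n,T]$, with $T\le\infty$, is a sequence of intervals $J_k=[g_k-w_k,g_k]$ such that
\begin{equation}\label{eqn:strip}
w_k\ge w_*,\qquad|g_{k+1}-g_k|\le\kappa w_k^{-2},\qquad|w_{k+1}-w_k|\le\kappa w_k^{-2}.
\end{equation}
Here $w_*$ is a large constant, which we enlarge finitely many times in this section and the next. We call $g_k$ the ceiling, $g_k-w_k$ the floor and $w_k$ the width. We set
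\[
\delta_k(x)=1+\mathrm{dist}(x,\partial J_k),\qquad \omega(j,k)=\sum_{i=j}^{k-1}w_i^{-3}.
\]
Note that $|\log(w_k/w_j)|\le2\kappa\,\omega(j,k)$, and that the floor and the ceiling move by $O(1)$ in $O(w_j^2)$ steps. The next lemma takes the place of Mogul'ski\u\i's estimate. Its error over $w^3$ steps is a constant factor.

\begin{lemma}\label{lem:strip}
There is a constant $\lambda>2$ such that the following holds for every strip.
\begin{enumerate}
\item[(i)] There are functions $f_k$, with $\delta_k\le f_k\le C\delta_k$ on $J_k$ and $f_k=1$ outside $J_k$, such that
\[
\E[f_{k+1}(x+X)]\le e^{-\chi w_k^{-2}+\lambda w_k^{-3}}f_k(x)\qquad\text{for }x\in J_k .
\]
\item[(ii)] For the walk started from $x\in J_j$ at time $j$, and for $k\ge j$,
\[
c\,\delta_j(x)e^{-(\lambda-2)\omega(j,k)}\le e^{\chi\sum_{i=j}^{k-1}w_i^{-2}}\,\E\big[\delta_k(S_k);\ S_i\in J_i,\ j\le i\le k\big]\le C\delta_j(x)e^{\lambda\omega(j,k)}.
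\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=w_k$ and $\theta=\pi(g_k-x)/w$. For a constant $B$, define on $\R$
\[
f_k^\pm(x)=w\sin\theta\pm B\cos2\theta .
\]
If $w_*\ge B$, then near $J_k$ the derivatives of $f_k^\pm$ with respect to $g_k$ and $w_k$ are $O(1)$, and the third derivative in $x$ is $O(w^{-2})$, uniformly in $B$. Taylor's formula and \eqref{eqn:strip} give, for $x\in J_k$,
\[
\E[f^\pm_{k+1}(x+X)]=\Big(1-\frac\chi{w^2}\Big)f_k^\pm(x)\mp\frac{3\chi B}{w^2}(1-2\sin^2\theta)+\frac{e_k^\pm(x)}{w^2},\qquad |e^\pm_k(x)|\le C_0,
\]
with $C_0$ independent of $B$. We choose $B\ge2\pi(R+1)+2$ such that $3\chi B\ge C_0+1$, and then $w_*\ge6\chi B^2$. On $J_k$ we have $\sin^2\theta\le\sin\theta\le(f_k^\pm+B)/w$. Therefore
\begin{align*}
\E[f^+_{k+1}(x+X)]&\le(1-\chi w^{-2}+6\chi Bw^{-3})f_k^+(x),\\
\E[f^-_{k+1}(x+X)]&\ge(1-\chi w^{-2}-6\chi Bw^{-3})f_k^-(x).
\end{align*}
We set $\lambda=6\chi B+3$.

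The point $x+X$ is within distance $R+1$ of $J_{k+1}$. If it is outside $J_{k+1}$, then $f_{k+1}^+(x+X)\ge1$ and $f_{k+1}^-(x+X)\le0$, provided $w_*$ is large. On $J_k$ we have $2(\delta_k-1)\le w\sin\theta\le\pi(\delta_k-1)$, so $\delta_k\le f_k^+\le C\delta_k$. Thus (i) holds with $f_k=f_k^+$ on $J_k$. Iterating it gives the upper bound in (ii).

The function $F_k=\max(f_k^-,0)\mathbf 1_{J_k}$ satisfies the same inequality as $f_k^-$. Also $F_k\le C\delta_k$, and $F_k\ge\delta_k$ at the points of $J_k$ where $\delta_k\ge B+2$. Iteration gives the lower bound in (ii) when $\delta_j(x)\ge B+2$. Otherwise, we first force the walk to move inwards by at least $c$ at each step, until $\delta\ge B+2$ or time $k$ is reached. This takes a bounded number of steps and costs a constant factor.
\end{proof}

\section{Branching random walk killed outside a strip}\label{sec:killing}

From now on $w_*\ge\lambda\max(1,8/\chi)$. We say that a strip is
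\begin{align*}
\text{\emph{subcritical}}\quad&\text{if }\ g_{k+1}-g_k=-\chi w_k^{-2}+\lambda w_k^{-3}\ \text{ for all }k,\\
\text{\emph{supercritical}}\quad&\text{if }\ g_{k+1}-g_k=-\chi w_k^{-2}-\lambda w_k^{-3}\ \text{ for all }k.
\end{align*}
Such a strip is determined by its initial ceiling together with either its widths or its floor.

\subsection{Subcritical strips}

\begin{lemma}\label{lem:sub}
Consider a subcritical strip on $[n,T]$. Start a branching random walk at time $n$ from a finite configuration in $(-\infty,g_n]$, and kill individuals below the floor. Let $z=\sum_{|u|=n}(1+g_n-V(u))e^{V(u)-g_n}$.
\begin{enumerate}
\item[(i)] For $k\le T$, generation $k$ is non-empty with probability at most $Cze^{w_k}$.
\item[(ii)] With probability at least $1-Cz$, every generation $k\le T$ has at most $e^{w_k}$ members.
\end{enumerate}
\end{lemma}

\begin{proof}
Stop the process $\sum_{|u|=k}f_k(V(u))e^{V(u)-g_k}$ at the first time an individual is above the ceiling. By Lemma \ref{lem:strip}(i) we obtain a supermartingale, whose initial value is at most $Cz$. An individual contributes at least $1$ if it is above the ceiling, and at least $e^{-w_k}$ if it is in $J_k$. Markov's inequality gives (i). The conclusion of (ii) holds if the supermartingale stays below $1$, so (ii) follows from the maximal inequality.
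\end{proof}

\subsection{Supercritical strips}

We now consider a supercritical strip on $[n,T]$, and a branching random walk started at time $n$ in $J_n$ and killed on both sides of the strip. Let $N_k$ be the size of generation $k$. We set
\[
d(u)=g_{|u|}-V(u),\qquad Z_k=\sum_{|u|=k}\delta_k(V(u))e^{-d(u)}.
\]
Each individual contributes at most $(1+d(u))e^{-d(u)}\le1$ to $Z_k$.

\begin{proposition}\label{prop:super}
Suppose that $Z_n=K\ge1$.
\begin{enumerate}
\item[(i)] With probability at least $1-C/K$, we have $cKe^{\omega(n,k)}\le Z_k\le CKe^{C\omega(n,k)}$ for all $k\le T$.
\item[(ii)] Suppose that the process starts from $K$ individuals at $g_n$. With probability at least $1-C/K-C\sum_{k=n}^Te^{-cw_k}$, we have
\[
N_k\le CKe^{C\omega(n,k)}\frac{e^{w_k}}{w_k^3}\ \text{ for }n\le k\le T,\qquad N_k\ge c\,\frac{e^{w_k}}{w_k^3}\ \text{ for }n+3w_n^2\le k\le T .
\]
\end{enumerate}
\end{proposition}

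\begin{proof}
We extend the strip beyond $T$ with constant width. The many-to-one lemma and Lemma \ref{lem:strip}(ii) give, for $j\le k$,
\begin{equation}\label{eqn:meanZ}
c_0e^{2\omega(j,k)}Z_j\le\E[Z_k\mid\calF_j]\le Ce^{2\lambda\omega(j,k)}Z_j .
\end{equation}
Let $U_k=\sum_{|u|=k}e^{-d(u)}$ and $Q_k=\sum_{|u|=k}e^{-4d(u)/3}$. Let $t_0=n$ and $t_{i+1}=t_i+\ceil{w_{t_i}^2}$. The strip moves by $O(1)$ between $t_i$ and $t_{i+1}$. So \eqref{eqn:rw1}, applied to the nearer boundary, and Lemma \ref{lem:rw}(i), applied to the ceiling, give
\begin{equation}\label{eqn:UQ}
\E[U_{t_{i+1}}\mid\calF_{t_i}]\le \frac{CZ_{t_i}}{w_{t_i}},\qquad\E\Big[\sum_{t_i\le j<t_{i+1}}Q_j\,\Big|\,\calF_{t_i}\Big]\le CU_{t_i}.
\end{equation}
Fix $\omega_0\ge1$ with $c_0e^{\omega_0}\ge2$. We group the intervals $[t_i,t_{i+1}]$ into consecutive blocks $[j_0,j_1]$ with $\omega(j_0,j_1)\in[\omega_0,\omega_0+1]$. Within a block all widths are comparable to $w_{j_0}$, and there are at most $Cw_{j_0}$ intervals. Since $U_{j_0}\le Z_{j_0}$, we obtain
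\begin{equation}\label{eqn:sumU}
\E\Big[\sum_{i:\,j_0\le t_i<j_1}U_{t_i}\,\Big|\,\calF_{j_0}\Big]\le CZ_{j_0}.
\end{equation}

\emph{Step 1: proof of (i).} In a block, the martingale $\mathcal M_j=\E[Z_{j_1}\mid\calF_j]$ is comparable to $Z_j$ by \eqref{eqn:meanZ}. An individual contributes at most $Ce^{-2d(u)/3}$ to it. By \eqref{eqn:variance}, \eqref{eqn:UQ} and \eqref{eqn:sumU}, its variance given $\calF_{j_0}$ is at most $CZ_{j_0}$. By Doob's inequality, with conditional probability at least $1-C/Z_{j_0}$, it stays within $\mathcal M_{j_0}/2$ of $\mathcal M_{j_0}$. On this event
\begin{equation}\label{eqn:block}
Z_{j_1}\ge e^{\omega(j_0,j_1)}Z_{j_0}\qquad\text{and}\qquad c_1Z_{j_0}\le Z_j\le CZ_{j_0}\ \text{ for }j_0\le j\le j_1 .
\end{equation}
If \eqref{eqn:block} holds in the first $q$ blocks, then the next block starts with $Z_{j_0}\ge Ke^q$. The probability that \eqref{eqn:block} ever fails is thus at most $C/K$. This proves (i).

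\emph{Step 2: the centre of the strip.} Call an individual of generation $k$ \emph{central} if $\delta_k(V(u))\ge\eta w_k$, and let $Z_k^*$ be the contribution of the central individuals to $Z_k$. Since $Z_k^*\ge Z_k-\eta w_kU_k$, by \eqref{eqn:meanZ} and \eqref{eqn:UQ} we can fix $\eta<1/4$ such that $\E[Z^*_{t_{i+1}}\mid\calF_{t_i}]\ge c_0Z_{t_i}/2$. As in Step 1, $\Var(Z^*_{t_{i+1}}\mid\calF_{t_i})\le CU_{t_i}$. Hence, on $\{Z_{t_i}\ge c_1Z_{j_0}\}$,
\[
\P\big(Z^*_{t_{i+1}}<c_0c_1Z_{j_0}/4\,\big|\,\calF_{t_i}\big)\le CU_{t_i}/Z_{j_0}^2 .
\]
We sum over a block using \eqref{eqn:sumU}, and then over the blocks as in Step 1. With probability at least $1-C/K$, we get $Z^*_{t_i}\ge c$ for all $i\ge1$.

\emph{Step 3: lower bound on $N_k$.} Note that $t_2\le n+3w_n^2$. Let $k\in[t_{i+1},t_{i+2})$ with $i\ge1$, and put $t=t_i$ and $w=w_t$. Let $y(u)$ be the height of $u$ above the maximum of the floor on $[t,k]$. Let $N'\le N_k$ count the descendants in generation $k$ of central individuals of generation $t$ whose height stays in $[0,(1-\eta/2)w]$.

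By Lemma \ref{lem:rw}(iii), applied with $\eta/4$, we have $\E[N'\mid\calF_t]\ge ce^ww^{-3}Z_t^*$. An individual at height $y$ has on average at most $e^y$ descendants counted in $N'$. So \eqref{eqn:variance} gives
\[
\Var(N'\mid\calF_t)\le Cw^2e^{(1-\eta/2)w}e^wZ_t^* .
\]
On $\{Z_t^*\ge c\}$, Chebyshev's inequality shows that the lower bound in (ii) fails at time $k$ with conditional probability at most $Ce^{-cw_k}$.

\emph{Step 4: upper bound on $N_k$.} Let $t=n$ if $k\le t_1$, and $t=t_i$ if $k\in(t_{i+1},t_{i+2}]$. Put $w=w_t$, and now let $y(u)$ be the height above the minimum of the floor on $[t,k]$.

We mark individuals as low or high. At time $t$, an individual is high if $y\ge3w/4$, and low otherwise. Afterwards children inherit the mark of their parent, with two exceptions: a child with $y\ge3w/4$ is high, and a child with $y\le w/2$ is low. An individual of generation $j$ at height $y$ receives the potential
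\[
e^yp_{k-j}(y)\quad\text{if it is low},\qquad C_1e^yw^{-4}\big((3w/4-y)_+\big)^2\quad\text{if it is high}.
\]
Let $\Phi_j$ be the total potential of generation $j$. A child that turns high gets potential $0$. A child that turns low has $y\in[w/2-R,w/2]$, so $p_{k-j}(y)\le Cw^{-2}$ by Lemma \ref{lem:rw}(ii). We can therefore fix $C_1$ such that a change of mark never increases the potential.

Let $\zeta_u$ be the total potential of the children of $u$, computed before killing and with the mark of $u$. Then $\Phi_{j+1}\le\sum_{|u|=j}\zeta_u$. If $u$ is low, the conditional mean of $\zeta_u$ equals the potential of $u$. If $u$ is high, it exceeds that potential by at most
\[
C_1\sigma^2w^{-4}e^{y(u)}\mathbf 1_{\{w/2\le y(u)\le3w/4+R\}}\le Ce^ww^{-5}\delta_j(V(u))e^{-d(u)}.
\]
Consequently
\[
\Phi_k\le\Phi_t+Ce^ww^{-3}\max_{t\le j\le k}Z_j+\mathcal M,\qquad\text{where }\mathcal M=\sum_{t\le|u|<k}\big(\zeta_u-\E[\zeta_u\mid\calF_{|u|}]\big).
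\]
If $k\le t_1$, then $\Phi_t=0$. Otherwise $k-t\ge w^2$, and the first bound of Lemma \ref{lem:rw}(ii) gives $\Phi_t\le Ce^ww^{-3}Z_t$. By \eqref{eqn:variance} with $b_u=Ce^{y(u)}\mathbf 1_{\{y(u)\le3w/4+R\}}$,
\[
\E[\mathcal M^2\mid\calF_t]\le Cw^2e^{7w/4}Z_t .
\]
So on $\{Z_t\ge c\}$ we have $\mathcal M\le e^ww^{-3}Z_t$, except with conditional probability $Ce^{-cw}$.

In generation $k$ each low individual has potential $1$, and there are at most $Ce^{w/2}Z_k$ high individuals. Hence $N_k\le Ce^ww^{-3}\max_{t\le j\le k}Z_j$. We conclude by (i) and a union bound over $k$.
\end{proof}

\begin{corollary}\label{cor:cantor}
If $T=\infty$ and $Z_n\ge K\ge1$, then with probability at least $1-C/K$ the killed process has uncountably many rays.
\end{corollary}

\begin{proof}
Since $w_k^3$ grows at most linearly, $\omega(n,k)\to\infty$. By Proposition \ref{prop:super}(i), $Z_k$ reaches $8K+1$ with probability at least $1-C/K$. When it first does, we split the population into two groups, each contributing at least $4K$. We repeat the construction in each group with $4K$ in place of $K$, and so on. The probability that some step fails is at most $\sum_i2^iC/(4^iK)$. If no step fails, K\"onig's lemma provides a ray through each infinite branch of this binary tree of groups, and these rays are distinct.
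\end{proof}

We shall also apply these results to $K$ individuals located at or above $g_n$, by translating the subtree of each one so that its root is at $g_n$. A line of descent that stays in the strip after translation stays above the floor before translation.

\section{Branching random walk with selection}\label{sec:selection}

We assume \eqref{eqn:growth} and set
\[
\tau(n,k)=\sum_{j=n}^{k-1}L_j^{-3},\qquad\Theta(n,k)=e^{2\chi\tau(n,k)},\qquad I(n,k)=\sum_{j=n}^{k-1}\frac{\Theta(n,j)}{L_j^4}.
\]
The series in \eqref{eqn:test} is $I(1,\infty)$. By \eqref{eqn:growth}, $\tau(n,\infty)=\infty$ and
\begin{equation}\label{eqn:L}
0\le L_{k+1}-L_k\le\frac{\Gamma}{3L_k^2},\qquad\log L_k\le\log L_n+\Gamma\tau(n,k).
\end{equation}
For large $n$ and $k\geq n$ we also have
\begin{equation}\label{eqn:Theta}
\Theta(n,k)\le1+CL_kI(n,k),\quad\ I(n,k)\le\frac{\tau(n,k)\Theta(n,k)}{L_n},\quad\ \sum_{j\ge n}\frac{1+\tau(n,j)}{L_j^3}\,e^{-\chi\tau(n,j)}\le C .
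\end{equation}
The first inequality is obtained by summing $\Theta(n,j+1)-\Theta(n,j)\le CL_k\Theta(n,j)L_j^{-4}$, the second by monotonicity, and the third by comparison with an integral. Let
\[
T(n)=\inf\{k:I(n,k)\ge1\}\in(n,\infty].
\]
It follows from \eqref{eqn:Theta} that, for large $n$ and $n\le k\le T(n)$,
\begin{equation}\label{eqn:horizon}
\Theta(n,k)\le CL_k,\qquad\tau(n,k)\le C\log L_k,\qquad\sum_{j=n}^{k}L_j^{-4}\le2 .
\end{equation}

We use three elementary properties of the selected population.
\begin{enumerate}
\item[(S1)] A child of a member of $\T^\phi_{k-1}$ is selected if its position is larger than $m_k$.
\item[(S2)] Since $\#\Xi\ge2$ and $\phi(n+1)/\phi(n)\to1$, for large $n$ the set $\T^\phi_n$ has exactly $\phi(n)$ members. If $q$ of them lie in $[x,\infty)$, then at least $\min(2^rq,\phi(n+r))$ members of $\T^\phi_{n+r}$ lie in $[x-Rr,\infty)$. In particular, if $n-r$ is large and $2^r\le\phi(n)$, at least $2^r$ members of $\T^\phi_n$ lie in $[M_n-2Rr,\infty)$, because $M_{n-r}\ge M_n-Rr$.
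\item[(S3)] The process $W_k=\sum_{u\in\T^\phi_k}e^{V(u)}$ is a supermartingale, and $\phi(k)e^{m_k}\le W_k\le\phi(k)e^{M_k}$ for large $k$.
\end{enumerate}
Below, ``for large $n$'' refers to a deterministic threshold. The conditional estimates therefore also apply at stopping times.

\subsection{Position of the leftmost individual}

We set $\ell_k=L_k+3\log L_k$.

\begin{lemma}\label{lem:lower}
For every $\epsilon>0$ there is $C_\epsilon$ such that, for large $n$, with probability at least $1-\epsilon$ given $\calF_n$,
\[
m_k\ge M_n-\ell_k-\chi\sum_{j=n}^{k-1}\ell_j^{-2}-C_\epsilon(1+\tau(n,k))^2\qquad\text{for all }n+4L_n^2\le k\le T(n).
\]
\end{lemma}

\begin{proof}
Write $\tau_k=\tau(n,k)$. Let $K=2^{r_0}$ and $\Delta$ be large constants, chosen in this order. Consider the supercritical strip on $[n,T(n)]$ with
\[
g_n=M_n-2Rr_0,\qquad w_k=\ell_k-\Delta(1+\tau_k).
\]
By \eqref{eqn:L} and \eqref{eqn:horizon}, $w_k/L_k\to1$ uniformly in $k$ as $n\to\infty$. For large $n$, \eqref{eqn:strip} thus holds, $\omega(n,k)\le2\tau_k$, and $\sum_ke^{-cw_k}\le\sum_k L_k^{-5}\le2/L_n$.

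Start the killed process from $K$ individuals at $g_n$. If $K$ is large, Proposition \ref{prop:super}(ii) shows that with probability at least $1-\epsilon$,
\[
N_k\le CKe^{C\tau_k-\Delta(1+\tau_k)}e^{L_k}\ \text{ for all }k,\qquad N_k\ge ce^{-\Delta(1+\tau_k)}e^{L_k}\ \text{ for }k\ge n+3w_n^2 .
\]
These constants do not depend on $\Delta$. We choose $\Delta\ge1$ such that the upper bound is at most $\phi(k)$ and $ce^\Delta\ge1$.

We couple the killed process with $\T^\phi$ as in \cite{BeG10}, by giving the same offspring displacements to the $i$th rightmost individuals of the two populations. By (S2), at time $n$ the selected population has at least as many members as the killed one in every half-line $[x,\infty)$. Reproduction and killing preserve this property. So does selection, as long as $N_k\le\phi(k)$. On the event above, $\T^\phi_k$ therefore has at least $N_k$ members above the floor, for all $k\le T(n)$.

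Let $k\ge n+4L_n^2$ and $r=\ceil{4\Delta(1+\tau_k)}$. Since $\tau_k\le(k-n)L_n^{-3}$, we have $k-r\ge n+3w_n^2$ for large $n$. Also $L_k-L_{k-r}\le r/10$, so $2^rN_{k-r}\ge\phi(k)$. By (S2),
\[
m_k\ge g_{k-r}-w_{k-r}-Rr\ge g_k-\ell_k-(R+1)r .
\]
Finally $\chi w_j^{-2}+\lambda w_j^{-3}\le\chi\ell_j^{-2}+C\Delta(1+\tau_j)L_j^{-3}$, so $g_k\ge g_n-\chi\sum_{j=n}^{k-1}\ell_j^{-2}-C\Delta(1+\tau_k)^2$.
\end{proof}

In the other direction, logarithmic errors will be harmless.

\begin{lemma}\label{lem:upper}
Let
\[
\bar g_k=\log W_n+2\log L_n-\sum_{j=n}^{k-1}\Big(\frac\chi{L_j^2}-(10\chi+\lambda)\frac{\log L_j}{L_j^3}\Big).
\]
For large $n$, with probability at least $1-C/L_n$ given $\calF_n$, we have $\log W_k\le\bar g_k$ and $m_k<\bar g_k-L_k$ for all $n\le k\le T(n)$.
\end{lemma}

\begin{proof}
Consider the subcritical strip with $g_n=\bar g_n$ and $w_k=L_k+5\log L_k$. It satisfies $g_k\le\bar g_k$. Let $F_k=\sum_{u\in\T^\phi_k}f_k(V(u))e^{V(u)-g_k}$, so that $F_n\le C/L_n$.

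On $\{F_k<1/2\}$ no selected individual is above the ceiling. Lemma \ref{lem:strip}(i) applies to those in $J_k$. At most $\phi(k)$ are below the floor, and their children have $f_{k+1}\le C$. Hence on this event
\[
\E[F_{k+1}\mid\calF_k]\le F_k+C\phi(k)e^{-w_k}\le F_k+CL_k^{-5}.
\]
By \eqref{eqn:horizon} the error terms sum to at most $C/L_n$. By the maximal inequality, $F_k<1/2$ for all $k\le T(n)$ with probability at least $1-C/L_n$. In that case $W_k<e^{g_k}/2$, and (S3) gives $m_k<g_k-L_k$.
\end{proof}

\subsection{Emergence of a leading family}

The quantity
\[
D_k=\sum_{u\in\T^\phi_k}(1+M_k-V(u))e^{V(u)-M_k}
\]
compares the reproductive value of the whole population with that of its rightmost member. We show that it is of order $1$ at some time in a window of length $3L_n^3$ with probability bounded below, whatever the configuration at time $n$.

\begin{lemma}\label{lem:breakout}
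There is a constant $K_0$ such that, for large $n$,
\[
\P\big(D_k\le K_0\text{ for some }k\in[n,n+3L_n^3]\ \big|\ \calF_n\big)\ge c .
\]
\end{lemma}

\begin{proof}
We condition on $\calF_n$. Let $L=L_n$, $s=\ceil{L^2}$, $q=\floor L$ and $t_i=n+2si$. On $[n,t_q]$ we have $L\le L_k\le CL$, and $L_k$ varies by $O(1)$ on each $[t_i,t_{i+1}]$. Call an index $i<q$ \emph{good} if
\[
\E[W_{t_i+s}\mid\calF_{t_i}]\ge\gamma W_{t_i},
\]
where $\gamma\in(0,1)$ is a constant fixed in Step 1.

\emph{Step 1: many indices are good.} By \eqref{eqn:Theta}, $t_q\le T(n)$. By Lemma \ref{lem:lower} and (S3), with probability at least $3/4$,
\[
W_{t_q}\ge e^{M_n-CL}\ge e^{-C_1L}W_n .
\]
Let $B_i$ be the number of indices smaller than $i$ that are not good. Then $\gamma^{-B_i}W_{t_i}$ is a supermartingale, so
\[
\P\big(B_q\ge q/2,\ W_{t_q}\ge e^{-C_1L}W_n\big)\le\gamma^{q/2}e^{C_1L}.
\]
We take $\gamma=e^{-4C_1}$. With probability at least $2/3$, there are then at least $q/2$ good indices.

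\emph{Step 2: a trial at a good index.} Let $i$ be good, put $t=t_i$, and condition on $\calF_t$. We claim that, for a suitable $K_0$,
\begin{equation}\label{eqn:trial}
\P\big(D_k\le K_0\text{ for some }k\in(t,t+2s]\big)\ge c/L .
\end{equation}
Set $H=\log(LW_t)>M_t$ and $H'=H-L_t$, and let $\eta>0$ be small. The members of $\T^\phi_{t+s}$ below $H'-\eta L$ contribute to $W_{t+s}$ at most
\[
\phi(t+s)e^{H'-\eta L}\le CLe^{-\eta L}W_t .
\]
By the many-to-one lemma and \eqref{eqn:rw1}, those in $[H'-\eta L,H'+2\eta L]$ contribute at most $C\eta W_t$ in expectation. Let $\mathcal S$ be the set of members of $\T^\phi_{t+s}$ above $H'+2\eta L$. Since $i$ is good, we can fix $\eta$ such that for large $n$
\begin{equation}\label{eqn:massS}
\E\Big[\sum_{u\in\mathcal S}e^{V(u)-H}\Big]\ge\frac\gamma{2L}.
\end{equation}

Consider all descendants in $\T$ of $\T^\phi_t$, frozen above $H$ as in Lemma \ref{lem:frozen}. Let $\mathcal N$ count the frozen individuals $v$ with $|v|\le t+2s$ such that $v_k$ is selected for $k\le\min(|v|,t+s)$, and $V(v_k)\ge H'+\eta L$ for $t+s<k\le|v|$.

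If $u\in\mathcal S$ has a frozen ancestor, possibly $u$ itself, then that ancestor is counted in $\mathcal N$. Such individuals $u$ therefore contribute at most $e^R\,\E[\mathcal N]$ to \eqref{eqn:massS}. Any other $u\in\mathcal S$ has on average at least $ce^{V(u)-H}$ descendants counted in $\mathcal N$. This follows from the many-to-one lemma, since by Donsker's theorem the walk has probability at least $c$ of rising by more than $L_t$ within $s$ steps without first falling by $\eta L$. Hence $\E[\mathcal N]\ge c/L$.

On the other hand $\mathcal N\le U^H_{t+2s}$ and $U^H_t=1/L$, so $\E[\mathcal N^2]\le C/L$ by Lemma \ref{lem:frozen}. The Cauchy--Schwarz inequality gives
\[
\P(\mathcal N\ge1)\ge c_2/L .
\]

We now exclude two events. First, the numbers $\pi_u=e^{V(u)}/W_t$ form a probability vector on $\phi(t)$ points, whose entropy is at most $L_t$. Thus
\[
Y_t^H=\frac1L\sum_{u\in\T^\phi_t}\pi_u\,(R+1+\log L-\log\pi_u)\le C .
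\]
Since $\Var(Y^H_{t+2s})\le C/L$, Doob's inequality allows us to fix $K_0$ such that
\[
\P\Big(\max_{t\le k\le t+2s}Y^H_k>K_0\Big)\le \frac{c_2}{2L}.
\]
Second, if $m_k\ge H'+\eta L$ for some $k\ge t$, then $W_k\ge e^{\eta L}W_t$. By (S3) this has probability at most $e^{-\eta L}$.

With probability at least $c/L$, we have $\mathcal N\ge1$ and neither event occurs. The individuals counted in $\mathcal N$ are then selected, by (S1). So there is a first $k\in(t,t+2s]$ with $M_k>H$. At this time $M_k\le H+R$, and every member of $\T^\phi_k$ appears in the sum $Y^H_k$. Therefore $D_k\le Y_k^H\le K_0$, which proves \eqref{eqn:trial}.

\emph{Step 3: conclusion.} Let $\mathcal E$ be the event that $D_k\le K_0$ for some $k\in(n,t_q]$. Decomposing according to the first interval $(t_i,t_{i+1}]$ in which this happens, we get
\[
\P(\mathcal E)\ge\frac cL\sum_{i<q}\P(i\text{ is good},\ \mathcal E^c)\ge\frac{cq}{2L}\Big(\frac23-\P(\mathcal E)\Big).
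\]
Hence $\P(\mathcal E)$ is bounded below by a positive constant.
\end{proof}

Fix $n$, $\epsilon\in(0,1)$ and $G>0$. We call a time $k\ge n$ \emph{favourable} if there is a selected individual $u^*$ with $n\le|u^*|\le k$ that has the following property. With $H=M_k-G$, the set $\mathcal B$ of members of $\T^\phi_k$ that do not descend from $u^*$ lies in $(-\infty,H]$, and
\begin{equation}\label{eqn:favourable}
\sum_{u\in\mathcal B}(1+H-V(u))e^{V(u)-H}\le\epsilon .
\end{equation}

\begin{corollary}\label{cor:favourable}
For large $n$, each of the following events has probability at least $1-\epsilon$:
\begin{enumerate}
\item[(i)] there is $k\ge n$ with $\tau(n,k)\le C_\epsilon$ and $D_k\le K_0$;
\item[(ii)] there is a favourable time $k$ with $\tau(n,k)\le C_{\epsilon,G}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows by repeated use of Lemma \ref{lem:breakout}, each attempt adding at most $3$ to $\tau$. For (ii), it is likewise enough to find $r=r(\epsilon,G)$ such that, on $\{D_j\le K_0\}$, the time $j+r$ is favourable with probability at least $c_{\epsilon,G}$ given $\calF_j$.

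Choose $\rho>0$ such that $p=\P(\max\Xi\ge2\rho)>0$. Choose $r$ such that $\rho r\ge G$ and $(R+1+\rho r)e^{-\rho r}K_0\le\epsilon/2$. Let $u^*$ be a rightmost member of $\T^\phi_j$, and put $H_0=M_j+\rho r$.

With probability at least $p^r$, the individual $u^*$ has a line of descent in $\T$ whose first $r$ steps are all at least $2\rho$. Independently, the martingale $Y^{H_0}$ built from the other members of $\T^\phi_j$ starts at or below $\epsilon/2$. So $Y^{H_0}_{j+r}\le\epsilon$ with probability at least $1/2$, and then none of their descendants has been frozen. Finally $W_j\le K_0e^{M_j}$, so by (S3) we have $m_k<M_j$ for all $k\ge j$, except with probability $K_0/\phi(j)$.

For large $n$ the three events occur together with probability at least $p^r/4$. The line of $u^*$ is then selected, so $M_{j+r}-G\ge H_0$. Since $d\mapsto(1+d)e^{-d}$ decreases on $[0,\infty)$, the time $j+r$ is favourable.
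\end{proof}

\subsection{Fixation and coexistence}

The next two propositions make the heuristic \eqref{eqn:heuristic} rigorous, one in each direction.

\begin{proposition}\label{prop:fixation}
For every $\epsilon>0$ there is $I_\epsilon<\infty$ such that the following holds for large $n$.
\begin{enumerate}
\item[(i)] If $T<\infty$ and $I(n,T)\ge I_\epsilon$, then $\P(A_T\ge n)\ge1-\epsilon$.
\item[(ii)] With probability at least $1-\epsilon$, there is an individual of generation $n$ whose descendants form a proportion of $\T^\phi_k$ that tends to $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to obtain error probabilities $C\epsilon$. Let $C_\epsilon$ be the constant of Lemma \ref{lem:lower}, and let $G$ be a large constant depending on $\epsilon$. Let $\nu$ be the first favourable time, with associated $u^*$, $\mathcal B$ and $H=M_\nu-G$. By Corollary \ref{cor:favourable} we may assume that $\tau(n,\nu)\le C_{\epsilon,G}$. We condition on $\calF_\nu$ and write $\tau_k=\tau(\nu,k)$, $\Theta_k=\Theta(\nu,k)$ and $\nu'=\nu+\ceil{4L_\nu^2}$.

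By Lemma \ref{lem:lower}, with probability at least $1-\epsilon$,
\begin{equation}\label{eqn:beta}
m_k\ge\beta_k:=M_\nu-\ell_k-\chi\sum_{j=\nu}^{k-1}\ell_j^{-2}-C_\epsilon(1+\tau_k)^2\qquad\text{for }\nu'\le k\le T(\nu).
\end{equation}
Let $\mathcal B_k$ be the set of descendants of $\mathcal B$ in generation $k$ of $\T$ whose line stays in $[\beta_j,\infty)$ for $\nu'\le j\le k$. On the event \eqref{eqn:beta}, it contains all selected descendants of $\mathcal B$ in generation $k\le T(\nu)$. As $\beta$ is $\calF_\nu$-measurable, $(\mathcal B_k)$ is an ordinary killed branching random walk.

\emph{Step 1: a strip above $\beta$.} Define the subcritical strip with floor $\beta_k$ and $g_{\nu'}=H$. We stop it at the first time $T'\le\infty$ at which $w_k\le w_*+1$ or $k=T(\nu)$. Put $x_k=\ell_k-w_k$, so that $G-5\chi-2C_\epsilon\le x_{\nu'}\le G$.

By \eqref{eqn:L} and \eqref{eqn:horizon}, $|\beta_{k+1}-\beta_k|\le(\chi+\Gamma+1)\ell_k^{-2}$ for large $n$. So \eqref{eqn:strip} holds as long as $x_k\ge0$. From the definitions,
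\[
x_{k+1}-x_k\ge\chi(w_k^{-2}-\ell_k^{-2})-\lambda w_k^{-3}-3C_\epsilon(1+\tau_k)L_k^{-3}.
\]
For $0\le x<\ell$ and $w=\ell-x$ we have
\[
\frac1{w^2}-\frac1{\ell^2}=\frac{2x}{\ell^3}+\Big(3-\frac{2x}\ell\Big)\frac{x^2}{\ell^2w^2}\ge\frac{2x}{\ell^3}+\frac{x^2}{\ell^2w^2}.
\]
If $w\ge\ell/2$, then $\lambda w^{-3}\le8\lambda\ell^{-3}$. If $w_*\le w<\ell/2$, then $\lambda w^{-3}\le\chi x^2/(2\ell^2w^2)$, because $w_*\ge8\lambda/\chi$. Hence, as long as $x_k\ge0$ and $k<T'$,
\begin{equation}\label{eqn:riccati}
x_{k+1}\ge\Big(1+\frac{2\chi}{\ell_k^3}\Big)x_k+\frac{\chi x_k^2}{2\ell_k^4}-C'_\epsilon\,\frac{1+\tau_k}{L_k^3}.
\end{equation}

Let $P_k=\prod_{j=\nu}^{k-1}(1+2\chi\ell_j^{-3})\le\Theta_k$. By \eqref{eqn:horizon} and \eqref{eqn:Theta}, for $k\le T(\nu)$,
\[
\log\frac{\Theta_k}{P_k}\le C\sum_{j=\nu}^{k-1}\frac{\log L_j}{L_j^4}\le C\sum_{j=\nu}^{k-1}\frac{e^{-\chi\tau_j}}{L_j^3}\le C .
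\]
So $P_k\ge c\Theta_k$. Set
\[
z_k=\frac{x_k}{P_k}-C'_\epsilon\sum_{k\le j<T(\nu)}\frac{1+\tau_j}{L_j^3P_{j+1}}.
\]
The sum is at most $C$ by \eqref{eqn:Theta}. Hence $z_{\nu'}\ge G/2$ if $G$ and then $n$ are large. As long as $z_k>0$, we have $x_k>0$, and \eqref{eqn:riccati} gives
\[
z_{k+1}\ge z_k+cz_k^2\,\Theta_kL_k^{-4}.
\]
By induction $z_k\ge G/2$ for all $k\le T'$. In particular the strip satisfies \eqref{eqn:strip}, and $x_k\ge c\Theta_k$.

Moreover $z_k\Theta_kL_k^{-4}\le Cx_kL_k^{-4}\le1$, so $1/z_k-1/z_{k+1}\ge c\Theta_kL_k^{-4}$. Summing over $k$,
\[
I(\nu,T')\le I(\nu,\nu')+C/G<1
\]
for $G$ and $n$ large. Only two cases remain:
\begin{enumerate}
\item[(a)] $T'<T(\nu)$ and $w_{T'}\le w_*+1$;
\item[(b)] $T'=T(\nu)=\infty$.
\end{enumerate}

\emph{Step 2: the descendants of $\mathcal B$.} By \eqref{eqn:favourable}, the martingale $Y^H$ built from $\mathcal B$ starts at or below $(R+1)\epsilon$. So a descendant of $\mathcal B$ exceeds $H$ by time $\nu'$ with probability at most $(R+1)\epsilon$. When none does, we apply Lemma \ref{lem:sub} at time $\nu'$, with $z\le Y^H_{\nu'}$.

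In case (a), $\mathcal B_{T'}$ is empty except with probability $C\epsilon$. Together with \eqref{eqn:beta}, this shows that all of $\T^\phi_{T'}$ descends from $u^*$. In case (b), except with probability $C\epsilon$, we have for all $k\geq\nu'$
\[
\#\mathcal B_k\le e^{w_k}\le e^{L_k}L_k^3\exp(-ce^{2\chi\tau_k}).
\]
This is $o(\phi(k))$ by \eqref{eqn:L}. In both cases, (ii) holds for the ancestor of $u^*$ in generation $n$.

For (i), note that $\Theta(n,\nu)$ and $I(n,\nu)$ are bounded in terms of $\epsilon$, and that $I(n,T)=I(n,\nu)+\Theta(n,\nu)I(\nu,T)$ for $T\geq\nu$. If $I_\epsilon$ is large, then $I(n,T)\ge I_\epsilon$ forces $T(\nu)\le T$. We are then in case (a), and $A_T\ge|u^*|\ge n$.
\end{proof}

\begin{proposition}\label{prop:coexistence}
Let $\epsilon>0$, let $n$ be large, and let $T\in[n,\infty]$ satisfy $I(n,T)\le(\log L_n)^{-2}$. If $T<\infty$, then $\P(A_T<n)\ge1-\epsilon$. If $T=\infty$, then $\T^\phi$ has uncountably many rays with probability at least $1-\epsilon$.
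\end{proposition}

\begin{proof}
Again it suffices to obtain an error $C\epsilon$. Let $C_\epsilon$ be as in Corollary \ref{cor:favourable}(i), and let $n_0$ be the largest integer with $\tau(n_0,n)\ge C_\epsilon$. It tends to infinity with $n$. With probability at least $1-\epsilon$, the first time $\nu\ge n_0$ with $D_\nu\le K_0$ is at most $n$. We condition on $\calF_\nu$ on this event and write $\Theta_k=\Theta(\nu,k)$. By \eqref{eqn:Theta},
\begin{equation}\label{eqn:smallI}
I(\nu,T)\le C'_\epsilon(\log L_\nu)^{-2}.
\end{equation}
In particular $T\le T(\nu)$. Let $\bar g$ be the curve of Lemma \ref{lem:upper} started at time $\nu$. With probability at least $1-\epsilon$, we have $m_k<\bar g_k-L_k$ for all $\nu\le k\le T$.

Let $K=2^{r-1}$ be a large constant. By (S2), $\T^\phi_\nu$ contains two disjoint groups of $K$ individuals at or above $g_\nu:=M_\nu-2Rr$. Define the supercritical strip with this initial ceiling and with floor $\bar g_k-L_k$. Put $x_k=\bar g_k-g_k=L_k-w_k$. Since $e^{M_\nu}\le W_\nu\le K_0e^{M_\nu}$, we have $0\le x_\nu\le3\log L_\nu$. As long as $x_k\le L_k/2$, condition \eqref{eqn:strip} holds and
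\[
0\le x_{k+1}-x_k\le\frac{2\chi x_k}{L_k^3}+\frac{Cx_k^2}{L_k^4}+\frac{C\log L_k}{L_k^3}.
\]

We prove by induction that $x_k\le C_1\Theta_k\log L_\nu$ for $k\le T$, with a suitable constant $C_1\geq3$. Suppose that this holds up to time $k$. By \eqref{eqn:Theta} and \eqref{eqn:smallI}, for $j\le k$ and large $n$,
\[
x_j/L_j\le C_1\log L_\nu\,\big(L_\nu^{-1}+CI(\nu,T)\big)\le1/2 .
\]
If $k<T$, we divide the recursion by $\Theta_{j+1}$ and sum. Using \eqref{eqn:L} and \eqref{eqn:Theta}, we get
\[
\frac{x_{k+1}}{\Theta_{k+1}}\le x_\nu+C\sum_{j\ge\nu}\frac{\log L_j}{L_j^3\Theta_j}+CC_1^2(\log L_\nu)^2I(\nu,T)\le C_2\log L_\nu+CC_1^2C'_\epsilon ,
\]
where $C_2\geq3$ does not depend on $C_1$. With $C_1=C_2+1$, the induction closes for large $n$.

The strip is thus defined on all of $[\nu,T]$. By (S1), lines of descent from $\T^\phi_\nu$ that stay above its floor are selected. If $T<\infty$, Proposition \ref{prop:super}(i) shows that with probability at least $1-C/K$ both groups have such a line up to time $T$. Then $A_T<\nu\le n$. If $T=\infty$, we apply Corollary \ref{cor:cantor} to one group.
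\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:test}]
If \eqref{eqn:test} holds, then $I(n,\infty)=\infty$ for all $n$. By Proposition \ref{prop:fixation}(i), the non-decreasing sequence $(A_T)$ tends to infinity a.s. So there is exactly one ray.

If \eqref{eqn:test} fails, then by \eqref{eqn:L}
\[
I(n,\infty)\le I(1,\infty)/\Theta(1,n)=O\big(L_n^{-2\chi/\Gamma}\big).
\]
Proposition \ref{prop:coexistence} therefore applies with $T=\infty$ for all large $n$, and $\epsilon$ is arbitrary.

Finally, apply Proposition \ref{prop:fixation}(ii) at arbitrarily late generations and take ancestors. We find that a.s.\ each generation $n$ contains an individual $\xi_n$ whose descendants have limiting proportion $1$. This individual is unique, so $\xi_n$ is the parent of $\xi_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $L_n=an^{1/3}$ and $\Gamma=a^3$. With $\mu=2\chi/a^3=\frac13(a_c/a)^3$, we have $\Theta(n,k)\asymp(k/n)^\mu$. The terms of \eqref{eqn:test} are of order $n^{\mu-4/3}$, so the series diverges if and only if $a\le a_c$. Theorem \ref{thm:test} gives the number of rays.

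\emph{The most recent common ancestor.} For $T\ge2n$,
\[
I(n,T)\asymp n^{-\mu}T^{\mu-1/3}\ \text{ if }a<a_c,\qquad I(n,T)\asymp n^{-1/3}\log(T/n)\ \text{ if }a=a_c .
\]
If $a<a_c$, take $n=\floor{T^\theta}$ with $\theta\in(0,1)$. Then $I(n,T)$ is of the order of a positive power of $n$ when $\theta<1-(a/a_c)^3$, and of a negative power when $\theta>1-(a/a_c)^3$. If $a=a_c$, the same holds for $n=\floor{(\log T)^\theta}$, with threshold $\theta=3$. Propositions \ref{prop:fixation} and \ref{prop:coexistence} give (i) and (ii).

From now on $a>a_c$ and $b=\Psi(a)=\Psi(\bar a)$. For large $n$ we have $T(n)=\infty$, so Lemma \ref{lem:upper} gives
\begin{equation}\label{eqn:Wn}
\limsup_{n\to\infty}n^{-1/3}\log W_n\le-3\chi/a^2=a-b\qquad\text{a.s.}
\end{equation}

\emph{Upper bound on $\Pi_n$.} Fix $v<\bar a$ and $b'\in(b,\Psi(v))$. There is $\epsilon>0$ such that $b'y^2-3\chi\le y^3-2\epsilon$ for $y\in[0,v]$. Consider the subcritical strip starting at time $n$, with floor $-b'k^{1/3}$ and $g_n=(v-b')n^{1/3}$. Put $v_k=w_kk^{-1/3}$. As long as $v_k\le v$ and $w_k$ exceeds a large constant depending on $\epsilon$, condition \eqref{eqn:strip} holds and
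\[
w_{k+1}^3-w_k^3\le b'v_k^2-3\chi+C/w_k\le v_k^3-\epsilon .
\]
This means that $v_{k+1}^3\le v_k^3-\epsilon/(k+1)$. So the width falls below that constant in finite time.

Let $\Pi'_n$ count the members of $\T^\phi_n$ with a ray in $\T$ that stays above $-b'k^{1/3}$ for all $k\ge n$. We apply Lemma \ref{lem:sub}(i) to each individual in $J_n$, and use $1\le e^{V(u)-g_n}$ for those above $g_n$. This gives
\[
\E[\Pi'_n\mid\calF_n]\le C_\epsilon n^{1/3}W_ne^{-g_n}.
\]
By the Borel--Cantelli lemma, a.s.\ $\Pi'_n\le n^2W_ne^{-g_n}$ for large $n$. By \eqref{eqn:mallein}, a.s.\ $\Pi_n\le\Pi'_n$ for large $n$. With \eqref{eqn:Wn}, we get $\limsup n^{-1/3}\log\Pi_n\le a-b+b'-v$. We let $b'\downarrow b$ and then $v\uparrow\bar a$.

\emph{Lower bound on $\Pi_n$.} Fix $v\in(\bar a,a)$, so that $\Psi(v)<b$, and fix $0<\theta<3\chi(v^{-2}-a^{-2})$. We first show that a.s., for large $n$,
\begin{equation}\label{eqn:profile}
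\#\big\{u\in\T^\phi_n:V(u)\ge-3\chi v^{-2}n^{1/3}\big\}\ge e^{(\theta+o(1))n^{1/3}}.
\end{equation}
Let $w=\theta n^{1/3}$, $n_1=n-\ceil{3w^2}$ and $r=\ceil{2\log_2n}$. Consider the supercritical strip on $[n_1,n]$ of constant width $w$, with initial ceiling $M_{n_1}-2Rr$. By (S2), at least $n^2$ members of $\T^\phi_{n_1}$ lie at or above this ceiling. By Proposition \ref{prop:super}(ii) and the Borel--Cantelli lemma, a.s.\ for large $n$ they have at least $ce^ww^{-3}$ descendants in generation $n$ whose lines stay above the floor.

By \eqref{eqn:mallein}, this floor is $-(3\chi a^{-2}+\theta+o(1))n^{1/3}$ on $[n_1,n]$. For large $n$ it lies above $-3\chi v^{-2}n^{1/3}$, which in turn lies above $\max_{n_1\le k\le n}m_k$ because $3\chi v^{-2}<b$. So (S1) gives \eqref{eqn:profile}.

Now consider the supercritical strip on $[n,\infty)$ with $w_k=vk^{1/3}$ and $g_n=-3\chi v^{-2}n^{1/3}$. Its floor is at least $-\Psi(v)k^{1/3}-C_v\log k$. By \eqref{eqn:mallein}, a.s.\ for large $n$ it lies above $m_k$ for all $k\ge n$.

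Split the individuals in \eqref{eqn:profile} into groups of a large fixed size $K$. By Corollary \ref{cor:cantor}, given $\calF_n$, each group independently has a ray above this floor with probability at least $1/2$. By Chebyshev's inequality and the Borel--Cantelli lemma, a.s.\ for large $n$ at least a quarter of the groups have one. These rays are selected, so $\liminf n^{-1/3}\log\Pi_n\ge\theta$. We let $\theta\uparrow3\chi(v^{-2}-a^{-2})$ and $v\downarrow\bar a$. Since $3\chi(\bar a^{-2}-a^{-2})=a-\bar a$, this proves (iii).
\end{proof}

\begin{remark}\label{rem:fast}
If $n^{-1/3}\log\phi(n)\to\infty$, then $\T^\phi$ has a.s.\ uncountably many rays, with no regularity assumption on $\phi$. Indeed, by the coupling used in Lemma \ref{lem:lower}, from some time on the population dominates a process with $a=1$ started afresh from one individual. By \eqref{eqn:mallein}, for each $K$, a.s.\ every late generation $n$ has $K$ members above $-Cn^{1/3}$. Corollary \ref{cor:cantor}, with $w_k=k^{1/3}$, gives them uncountably many rays above $-C'k^{1/3}$, with probability at least $1-C/K$. A child discarded in generation $k$ has position at most $\log W_k-\log\phi(k)$, and $\sup_kW_k<\infty$ a.s. So these rays are selected with probability tending to $1$ as $n\to\infty$, and $K$ is arbitrary.

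In particular, for $\phi(n)=\floor{\exp(an^\alpha)}$ with $a,\alpha>0$, fixation occurs if and only if $\alpha<1/3$, or $\alpha=1/3$ and $a\le(3\pi^2\sigma^2)^{1/3}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AiS10} E.~A\"id\'ekon and Z.~Shi. Weak convergence for the minimal position in a branching random walk: a simple proof. \emph{Period. Math. Hungar.}, 61:43--54, 2010. arXiv:1006.1266.

\bibitem{BeG10} J.~B\'erard and J.-B.~Gou\'er\'e. Brunet--Derrida behavior of branching-selection particle systems on the line. \emph{Comm. Math. Phys.}, 298:323--342, 2010.

\bibitem{BBS13} J.~Berestycki, N.~Berestycki and J.~Schweinsberg. The genealogy of branching Brownian motion with absorption. \emph{Ann. Probab.}, 41:527--618, 2013.

\bibitem{BeZ18} N.~Berestycki and L.~Z.~Zhao. The shape of multidimensional Brunet--Derrida particle systems. \emph{Ann. Appl. Probab.}, 28:651--687, 2018.

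\bibitem{BrD97} \'E.~Brunet and B.~Derrida. Shift in the velocity of a front due to a cutoff. \emph{Phys. Rev. E}, 56:2597--2604, 1997.

\bibitem{BDMM06} \'E.~Brunet, B.~Derrida, A.~H.~Mueller and S.~Munier. Phenomenological theory giving the full statistics of the position of fluctuating pulled fronts. \emph{Phys. Rev. E}, 73:056126, 2006.

\bibitem{BDMM07} \'E.~Brunet, B.~Derrida, A.~H.~Mueller and S.~Munier. Effect of selection on ancestry: an exactly soluble case and its phenomenological generalization. \emph{Phys. Rev. E}, 76:041104, 2007.

\bibitem{Car05} F.~Caravenna. A local limit theorem for random walks conditioned to stay positive. \emph{Probab. Theory Related Fields}, 133:508--530, 2005.

\bibitem{Don86} P.~Donnelly. A genealogical approach to variable-population-size models in population genetics. \emph{J. Appl. Probab.}, 23:283--296, 1986.

\bibitem{HaR12} S.~C.~Harris and M.~I.~Roberts. The unscaled paths of branching Brownian motion. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 48:579--608, 2012.

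\bibitem{Jaf12} B.~Jaffuel. The critical barrier for the survival of branching random walk with absorption. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 48:989--1009, 2012.

\bibitem{Mai16} P.~Maillard. Speed and fluctuations of $N$-particle branching Brownian motion with spatial selection. \emph{Probab. Theory Related Fields}, 166:1061--1173, 2016.

\bibitem{Mal17} B.~Mallein. Branching random walk with selection at critical rate. \emph{Bernoulli}, 23:1784--1821, 2017. arXiv:1502.07390.

\bibitem{PRT22} S.~Penington, M.~I.~Roberts and Z.~Talyig\'as. Genealogy and spatial distribution of the $N$-particle branching random walk with polynomial tails. \emph{Electron. J. Probab.}, 27, 2022.

\end{thebibliography}

\end{document}
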